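\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\flt}{\mathrm{Flt}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\wdt}{width}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

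\title[Exact Generalized Flatness Constants]{Exact Generalized Flatness Constants in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\flt(d,k)$ be the largest lattice width of a convex body in $\RR^d$ with at most $k$ interior lattice points. In every dimension $d$ we determine $\flt(d,k)$ exactly for a set of integers $k$ of density one, and up to an error tending to zero for all other $k$. On the set of density one, every body that attains $\flt(d,k)$ is a simplex which is both lattice reduced and lattice complete. We deduce a sharp discrete form of Makai's inequality: a convex body of sufficiently large lattice width $w$ has at least $\frac{d+1}{2^d d!}(w-d)(w-d+2)\cdots(w+d-2)$ interior lattice points. The proofs start from the recent solution of Makai's conjecture. The main new tool is a rounding inequality for affine vector fields on a simplex, which we derive from the Voronoi tiling of the root lattice $A_d$.
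\end{abstract}

\maketitle

\noindent{\bf Mathematics Subject Classification (2020):} 52C07, 11H06, 52B20, 52A40.\\
\noindent{\bf Keywords:} \textit{Flatness constant, lattice width, reduced bodies, Makai's inequality}.

\section{Introduction}

Let $d\geq 2$, let $\Lambda\subset\RR^d$ be a lattice of full rank and let $\Lambda^\star$ be its dual. To a \emph{convex body} $C$, that is, a compact convex set with interior points, we associate its \emph{lattice width} and its number of interior lattice points,
\[
\wdt(C)=\min_{y\in\Lambda^\star\setminus\{0\}}\ \max_{a,b\in C}\ y\cdot(a-b),\qquad G(C)=|\inter C\cap\Lambda|.
\]
Two bodies are \emph{equivalent} if an affine automorphism of $\Lambda$ maps one onto the other. The \emph{flatness constants} are the numbers
\[
\flt(d,k)=\sup\{\wdt(C)\colon C\subset\RR^d\text{ convex body},\ G(C)\leq k\},
\]
and a body that attains the supremum is a \emph{realizer}. Khinchine \cite{khinchine} proved that $\flt(d,0)$ is finite. Bounds for general $k$ go back to Kannan and Lov\'asz \cite{KL} and to Banaszczyk, Litvak, Pajor and Szarek \cite{BLPS}.

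The leading terms of these constants are now known in both variables. Wang and Xue \cite{WX} showed $\flt(d,0)\leq 2d/(d+1)^{1/d}$, which matches the lower bound $2d-O(\sqrt d)$ of Mayrhofer, Schade and Weltge \cite{MSW} to first order. For large $k$, the problem is governed by the inequality
\begin{equation}\label{eq:makai}
\Vol(C):=\frac{\vol(C)}{\det\Lambda}\geq\frac{d+1}{2^d\,d!}\,\wdt(C)^d,
\end{equation}
which is tight for $\Lambda=\ZZ^d$ and the simplex $S_d=\conv\{-\eins,e_1,\dots,e_d\}$. It was proved in the plane by Fejes T\'oth and Makai \cite{FTM} and conjectured in general by Makai \cite{makai}. Lian and Xue \cite{LX} recently derived it from the symmetric Mahler inequality, which is proved in the preprint \cite{mahler}. Together with a result of Averkov, Codenotti, Freyer and Huang \cite[Section 2.1]{ACFH}, inequality \eqref{eq:makai} determines $\flt(d,k)$ up to an additive error of $\flt(d,0)$.

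Exact values are scarce. We know of four in the literature: $\flt(2,0)=1+2/\sqrt3$ by Hurkens \cite{hurkens}, $\flt(2,1)=3$ by Averkov et al.\ \cite{ACFH}, $\flt(2,2)=10/3$ from the work of Codenotti, Hall and Hofscheier \cite{CHH}, and $\flt(3,0)=2+\sqrt2$, conjectured by Codenotti and Santos \cite{CS} and proved with computer assistance by Liu \cite{liu}.

As a way to restrict the possible realizers, Codenotti and Freyer \cite{CF} introduced \emph{lattice reduced} bodies, which contain no other convex body of the same lattice width. They also introduced \emph{lattice complete} bodies, which lie in no other convex body of the same lattice diameter. They asked whether every realizer of $\flt(d,0)$ is reduced \cite[Question 4.2]{CF}. In \cite[Section 2.1]{ACFH} it is further suggested that $\flt(d,k)$ might be attained by simplices for all $k$.

We compute $\flt(d,k)$ and all of its realizers in every dimension for almost all $k$. For these $k$, every realizer turns out to be a reduced simplex. Given an integer $m\geq 0$, write $m=(d+1)a+b$ with $0\leq b\leq d$ and put
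\begin{equation}\label{eq:wE}
w_m=d+\frac{2m}{d+1},\qquad E_m=(d+1)\binom{a+d-1}{d}+b\binom{a+d-1}{d-1}.
\end{equation}
The differences $E_{m+1}-E_m=\binom{a+d-1}{d-1}$ are of order $m^{d-1}$.

\begin{definition}
An \emph{aligned simplex of order $m$} is the image, under an isomorphism $\ZZ^d\to\Lambda$, of a translate of $\frac{w_m}{2}S_d$ all of whose facet hyperplanes contain lattice points.
\end{definition}

Up to equivalence there are finitely many aligned simplices of order $m$. They have width $w_m$, and they are reduced and complete by \cite[Lemma 2.3 and Proposition 3.12]{CF}. Their interior lattice points are counted in Lemma \ref{lem:count}.

\begin{theorem}\label{thm:main}
For every $d\geq2$ there are constants $\kappa$ and $m_0$ such that the following holds for all $m\geq m_0$.
\begin{enumerate}
\item If $E_m\leq k<E_{m+1}-\kappa m^{d-2}$, then
\[
\flt(d,k)=d+\frac{2m}{d+1},
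\]
and every realizer is an aligned simplex of order $m$. In particular, every realizer is lattice reduced and lattice complete.
\item If $E_m\leq k<E_{m+1}$, then $w_m\leq\flt(d,k)\leq w_m+\kappa m^{-1/(d-1)}$.
\end{enumerate}
\end{theorem}

Part (1) applies to all but $O(K^{1-1/d})$ of the integers $k\leq K$. Thus $k\mapsto\flt(d,k)$ is asymptotically a staircase with steps of height $2/(d+1)$. The exceptional range at the end of a step is really there, and its length has the order given in the theorem.

\begin{proposition}\label{prop:window}
For every $d\geq3$ there is $\kappa'>0$ such that $\flt(d,k)>w_m$ whenever $m$ is a sufficiently large multiple of $d+1$ and $k\geq E_{m+1}-\kappa' m^{d-2}$.
\end{proposition}

The discrete isominwidth problem of \cite{ACFH} asks for a version of \eqref{eq:makai} in which lattice points replace the volume. For wide bodies we obtain a sharp one in all dimensions.

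\begin{theorem}\label{thm:discrete}
For every $d\geq 2$ there is a number $w^\ast(d)$ such that every convex body $C\subset\RR^d$ of width $w\geq w^\ast(d)$ with respect to $\ZZ^d$ satisfies
\begin{equation}\label{eq:discrete}
G(C)\geq\frac{d+1}{2^d\,d!}\,(w-d)(w-d+2)\cdots(w+d-2).
\end{equation}
Equality holds if and only if $w-d$ is an even integer and $C$ is equivalent to $\frac w2S_d-\frac1{d+1}(1,2,\dots,d)$.
\end{theorem}

The same question can be asked within the class of lattice polytopes.

\begin{corollary}\label{cor:polytopes}
If $t$ is a sufficiently large integer, then $tS_d$ has the fewest interior lattice points among all lattice $d$-polytopes of width at least $2t$. Up to equivalence it is the only minimizer.
\end{corollary}

Our results have two limitations. The constants come from a compactness argument and are not explicit. Also, we obtain nothing new for $k=0$, where the formula of Theorem \ref{thm:main} is false and the question of Codenotti and Freyer remains open in general.

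The paper is structured as follows. In Section \ref{sec:prelim} we determine the equality case of \eqref{eq:makai}, which will show that a competitor is close to a large dilate of $S_d$. In Section \ref{sec:aligned} we count the lattice points of aligned simplices. It then remains to exclude that a competitor gains width by tilting or bending the facets so that it picks up only parts of the next lattice layers. Section \ref{sec:moving} shows that, for a bounded deformation, these parts add up to at least one full layer. Section \ref{sec:proofs} excludes unbounded deformations and contains the proofs of the theorems. In Section \ref{sec:last} we prove Proposition \ref{prop:window} and compare our results with the case $k=0$.

\section{Preliminaries}\label{sec:prelim}

The dimension $d$ is fixed and $N=d+1$. Constants implied by $O(\cdot)$ depend only on $d$. We write $|u|$ for the maximum norm of a vector, and we measure Hausdorff distances in this norm. A \emph{ridge} is a face of dimension $d-2$.

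\subsection{Geometry of Numbers}
Besides Minkowski's two theorems \cite{GL}, we use the following results. The first one is \cite[Theorem 1.1]{LX}, which rests on the symmetric Mahler inequality \cite{mahler} in dimension $d+1$.

\begin{theorem}[Lian and Xue]\label{thm:LX}
Every convex body $C\subset\RR^d$ satisfies $\vol(C)\vol((C-C)^\star)\geq (d+1)/d!$, where $(C-C)^\star$ is the polar of the difference body. Equality holds if and only if $C$ is a simplex.
\end{theorem}

Since $\wdt(C)$ is the first successive minimum of $(C-C)^\star$ with respect to $\Lambda^\star$, Minkowski's first theorem turns this into \eqref{eq:makai}. The second result is the estimate
\begin{equation}\label{eq:FL}
G(C)\geq\Big(1-\frac{\flt(d,0)}{\wdt(C)}\Big)^d\Vol(C)\qquad\text{if }\wdt(C)\geq\flt(d,0),
\end{equation}
see \cite[Proposition 1.6]{FL} and \cite[Section 2.1]{ACFH}.

We also use an elementary fact about a fixed lattice of rank $n$. In a ball of radius $R\geq1$, only $O(R^{n-1})$ lattice points lie within bounded distance of the boundary of a given convex set. In particular, for a convex subset of such a ball, the number of lattice points and the normalized volume differ by $O(R^{n-1})$.

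\subsection{Symmetric Coordinates}
We index the coordinates of $\RR^N$ by $0,\dots,d$, and from now on we work in
\[
H=\{u\in\RR^N\colon u\cdot\eins=0\},\qquad\Lambda=\{u\in H\cap\ZZ^N\colon u_0\equiv\dots\equiv u_d \pmod N\}.
\]
The vectors $g_i=Ne_i-\eins$ generate $\Lambda$ and sum to zero, so we may identify $S_d$ with $\conv\{g_0,\dots,g_d\}$. The dual lattice is $\frac1NA_d$, where $A_d=H\cap\ZZ^N$. The functional $p/N$ takes the value $p_i$ at $g_i$. Hence $\wdt(S_d)=2$, and the width is attained exactly by the non-zero $p\in A_d$ with entries in $\{0,\pm1\}$. Moreover, $\Vol(S_d)=N/d!$.

The vectors $e_i-e_j$, $i\neq j$, are the \emph{roots} of $A_d$. The Voronoi cell of $A_d$ is
\begin{equation}\label{eq:voronoi}
Z=\{y\in H\colon y_i-y_j\leq1\text{ for all }i\neq j\},
\end{equation}
see \cite[Chapter 21]{conwaysloane}.

\subsection{Equality and Stability in Makai's Inequality}
The next proof counts angles around a ridge, as is customary for translative tilings (cf.\ \cite{mcmullen}).

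\begin{lemma}\label{lem:equality}
If $\wdt(C)\geq2$ and $\Vol(C)=N/d!$, then a translate of $C$ is equivalent to $S_d$.
\end{lemma}

\begin{proof}
Equality holds in Theorem \ref{thm:LX} and in Minkowski's first theorem. So $C$ is a simplex, and the translates of $(C-C)^\star$ by $\Lambda^\star$ form a tiling. Move the centroid of $C$ to the origin and identify a linear functional with the vector of its values at the vertices of $C$. Then $(C-C)^\star$ becomes the cell $Z$ of \eqref{eq:voronoi}, and $\Lambda^\star$ becomes a lattice $\Gamma\subset H$ for which $Z+\Gamma$ is a tiling. It suffices to show that $\Gamma$ contains the roots. Indeed, comparing determinants then gives $\Gamma=A_d$, which means that the vertices of $C$ generate $\Lambda$.

The facet $Z_{ij}$ of $Z$ with outer normal $e_i-e_j$ equals $Z_{ji}+e_i-e_j$. Its own facets are $Z_{ij}\cap Z_{lj}$ and $Z_{ij}\cap Z_{il}$ for $l\neq i,j$, and $Z$ has the dihedral angle $2\pi/3$ at each of them. There is $y\in\Gamma$ such that $Z_{ji}+y$ meets $Z_{ij}$ in a set of dimension $d-1$. Suppose that $y\neq e_i-e_j$. Then $\relint(Z_{ji}+y)$ contains a relatively open piece of a ridge $R\subset Z_{ij}$.

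Choose a generic point $q$ in this piece. Every facet of a tile that passes through $q$ has $R$ in its affine hull. Its normal is therefore one of the six roots orthogonal to $R$. Two facets of $Z$ whose normals make an angle $2\pi/3$ or $\pi$ are disjoint. So every tile through $q$ has the dihedral angle $2\pi/3$ or $\pi$ there. These angles sum to $2\pi$. This is impossible, since $Z$ contributes $2\pi/3$ and $Z+y$ contributes $\pi$.
\end{proof}

\begin{lemma}\label{lem:stability}
Let $(C_n)$ be a sequence of convex bodies with $\wdt(C_n)\geq2$ and $\Vol(C_n)\to N/d!$. After applying automorphisms of $\Lambda$ and real translations, a subsequence converges to $S_d$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:LX}, the volume of $(C_n-C_n)^\star$ is bounded away from zero. Its successive minima with respect to $\Lambda^\star$ are at least $2$, so by Minkowski's second theorem they are bounded. Hence $\Lambda^\star$ has a basis in whose directions $C_n$ has bounded width \cite[p.~68]{GL}. We may therefore assume that all $C_n$ lie in a fixed ball. Blaschke's selection theorem gives a convergent subsequence, and Lemma \ref{lem:equality} applies to its limit.
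\end{proof}

\section{Aligned Simplices}\label{sec:aligned}

Along with $m$ we use the quantities
\[
M=\binom N2+m=\frac{Nw_m}{2},\qquad L=\frac{(M/N)^{d-1}}{(d-1)!}.
\]
The translates of $\frac{w_m}2S_d$ are the simplices
\[
T(c)=\{u\in H\colon u_l+c_l\geq0\text{ for all }l\},\qquad c\in\RR^N,\quad c\cdot\eins=M.
\]
Each coordinate maps $\Lambda$ onto $\ZZ$. So $T(c)$ is aligned exactly if $c\in\ZZ^N$, which we assume from now on. We write $x_l(u)=u_l+c_l$. The vertices of $T(c)$ are $v_i=Me_i-c$, and its facets are $F_l=T(c)\cap\{x_l=0\}$. Each facet has volume $L$ with respect to the lattice in its affine hull.

\begin{lemma}\label{lem:count}
Let $m\geq Nd$. For $s\in\ZZ/N\ZZ$ let $\nu_s$ be the number of indices $l$ with $c_l+s\equiv0\pmod N$. Then
\begin{equation}\label{eq:count}
G(T(c))=\sum_{s}\binom{a_s+d-1}{d},
\end{equation}
where $(a_s)$ is the sequence of integers determined by $a_{s+1}-a_s=\nu_s-1$ and $\sum_sa_s=m$. The minimum of $G(T(c))$ over all $c$ is $E_m$. It is attained exactly if the $a_s$ differ by at most $1$. Moreover, for every $c$,
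\begin{equation}\label{eq:asymp}
\begin{split}
&G(T(c))=E_m+O(M^{d-2}),\qquad E_{m+1}=E_m+L+O(M^{d-2}),\\
&\Vol(T(c))=E_m+\tfrac N2L+O(M^{d-2}).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The interior lattice points correspond to the vectors $x\in\ZZ^N_{>0}$ with $x\cdot\eins=M$ and $x\equiv c+s\eins\pmod N$ for some $s$. Let $r(s)\in\{1,\dots,N\}^N$ be congruent to $c+s\eins$, and define the integer $a_s=1+(M-r(s)\cdot\eins)/N$. For a given $s$, the vectors in question are $r(s)+Nz$ with $z\in\ZZ_{\geq0}^N$ and $z\cdot\eins=a_s-1$. We have
\[
\sum_s r(s)\cdot\eins=N\binom{N+1}2\qquad\text{and}\qquad (r(s+1)-r(s))\cdot\eins=N-N\nu_s,
\]
which gives the two relations for the $a_s$. As $a_{s+1}\geq a_s-1$, any two of the $a_s$ differ by at most $d$. So they are non-negative, and \eqref{eq:count} follows.

The polynomial $f(t)=N\binom{t+d-1}{d}$ is strictly convex for $t\geq0$. Hence \eqref{eq:count} is at least
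\begin{equation}\label{eq:interpol}
\Big(1-\frac bN\Big)f(a)+\frac bN f(a+1)=E_m,
\end{equation}
with equality exactly if $b$ of the $a_s$ equal $a+1$ and the others equal $a$. Every such sequence occurs. Indeed, the numbers $1+a_{s+1}-a_s$ are non-negative and sum to $N$, so they are the multiplicities $\nu_s$ of some integer vector $c$. The sequence that belongs to this vector differs from $(a_s)$ by an integer constant, which we remove by adding a multiple of $N$ to $c_0$.

Finally, the numbers $a_s-m/N$ are bounded and sum to zero. Taylor expansion gives
\[
G(T(c))=f(m/N)+O(M^{d-2})=\frac N{d!}\Big(\frac MN-\frac12\Big)^d+O(M^{d-2}).
\]
Since $\Vol(T(c))=\frac N{d!}(M/N)^d$, this proves \eqref{eq:asymp}.
\end{proof}

\begin{remark}\label{rem:necklace}
The linear part of an equivalence between $T(c)$ and $T(c')$ permutes the $g_i$, so it permutes the coordinates. Thus the two simplices are equivalent exactly if $c'$ is congruent modulo $N$ to a permutation of some $c+s\eins$. This means that their sequences $(a_s)$ agree up to a cyclic shift. The minimizers therefore correspond to the necklaces with $b$ black and $N-b$ white beads. For $b=0$ there is just one, given by $c_l=a+l$. It equals $\frac{w_m}2S_d-\frac1N\sum_l l\,g_l$.
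\end{remark}

\section{Moving the Facets}\label{sec:moving}

\subsection{A Rounding Inequality}
Let $\Delta=\conv\{e_0,\dots,e_d\}$, let $\Delta_l$ be its facet $\{\lambda_l=0\}$, and let $\EE_l$ denote the mean value over $\Delta_l$. Consider an affine map $V\colon\Delta\to H$ with coordinates $V_0,\dots,V_d$, and put
\[
\gamma_{ij}=(e_i-e_j)\cdot\big(V(e_j)-V(e_i)\big).
\]
One should think of moving each vertex $v_i$ of $T(c)$ to $v_i-V(e_i)$. Then $\gamma_{ij}$ is the gain of width in the direction $e_i-e_j$. The restriction of $V_l$ to $\Delta_l$ is the outward displacement of $F_l$, and $\lceil V_l\rceil$ is the number of lattice layers gained there. We have
\begin{equation}\label{eq:mean}
\sum_l\EE_l V_l=-\frac1d\sum_iV_i(e_i)=\frac1{Nd}\sum_{i<j}\gamma_{ij}.
\end{equation}
So if no width is lost, the total displacement is non-negative. After rounding, it is at least one full layer.

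\begin{proposition}\label{prop:rounding}
Suppose that $\gamma_{ij}\geq0$ for all $i\neq j$ and that $V$ is not a constant integer vector. Then
\[
\sum_{l=0}^d\EE_l\lceil V_l\rceil\geq1 .
\]
\end{proposition}

\begin{proof}
Two facets of $\Delta$ intersect and together contain all vertices. Hence there is at most one facet on which $V$ is a constant integer vector. After relabeling, we may assume that $V\notin\ZZ^N$ almost everywhere on $\Delta_l$ for each $l\neq0$.

Let $\mathcal W=\{W\in\ZZ^N\colon W\cdot\eins=1\}$, a translate of $A_d$. For almost all $v\in\RR^N$ there is a unique point $W(v)\in\mathcal W$ nearest to $v$ in the Euclidean norm. By \eqref{eq:voronoi}, a point $W\in\mathcal W$ is nearest to $v$ if and only if
\begin{equation}\label{eq:nearest}
W_i-v_i\leq W_j-v_j+1\qquad\text{for all }i,j.
\end{equation}
For $\varepsilon>0$ choose a smooth probability density $\chi_\varepsilon$ with compact support in the open set $\{\xi\in\RR^N\colon|\xi|<\varepsilon,\ \xi_0<\xi_1\}$, and let
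\[
R^\varepsilon(v)=\int W(v+\xi)\chi_\varepsilon(\xi)\,\mathrm d\xi .
\]
This map is smooth and satisfies $R^\varepsilon\cdot\eins=1$. When $v$ crosses a wall of the Voronoi tiling in the direction of its normal $e_i-e_j$, the value $W(v)$ jumps by $e_i-e_j$. The Jacobian of $R^\varepsilon$ therefore has the form
\[
\sum_{i<j}\mu_{ij}(v)\,(e_i-e_j)(e_i-e_j)^T,\qquad\mu_{ij}\geq0 .
\]

The vector field $X=R^\varepsilon\circ V-\frac1N\eins$ is tangent to $\aff\Delta$. The linear part of $V$ maps $e_i-e_j$ to $V(e_i)-V(e_j)$, so
\[
\dv X=-\sum_{i<j}(\mu_{ij}\circ V)\,\gamma_{ij}\leq0 .
\]
The outward flux of $X$ through $\Delta_l$ is $-\EE_lX_l$ times a positive constant that does not depend on $l$. The divergence theorem thus gives
\begin{equation}\label{eq:flux}
\sum_l\EE_l\,R^\varepsilon_l(V)\geq1 .
\end{equation}

The functions $R^\varepsilon\circ V$ are uniformly bounded for $\varepsilon\leq1$. By \eqref{eq:flux} and Fatou's lemma, it remains to show that $\limsup_{\varepsilon\to0}R_l^\varepsilon(V)\leq\lceil V_l\rceil$ almost everywhere on $\Delta_l$. Fix $v\in H$. If $\xi$ is small enough, then $W=W(v+\xi)$ is one of the points nearest to $v$. Suppose that $W_l>\lceil v_l\rceil$. Then $W_l-v_l\geq1$, and by \eqref{eq:nearest} all coordinates of $W-v$ are non-negative. They sum to $1$, so $W=v+e_l$ and $v\in\ZZ^N$. For $l\neq0$ this happens only on a null set of $\Delta_l$. For $l=0$ it does not happen at all, because $\xi_0<\xi_1$ makes $v+e_1$ closer to $v+\xi$ than $v+e_0$.
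\end{proof}

\subsection{Counting Along the Facets}
We now attach a map $V$ to an arbitrary convex body $C$ near $T=T(c)$. For $i\neq j$ let $a_{ij}\in C$ be a point that maximizes $u_i-u_j$. On $T$, the only maximizer of this functional is $v_i$. Put
\[
z_{ij}=a_{ij}-v_i,\qquad\rho=\max\Big\{1,\ \max_{i\neq j}|z_{ij}|\Big\},\qquad\theta=\frac N2\big(\wdt(C)-w_m\big),
\]
and define the affine map $V\colon\Delta\to H$ by
\begin{equation}\label{eq:V}
V_l(e_i)=-\min_{j\neq i}\,(z_{ij})_l\qquad\text{for }l\neq i.
\end{equation}
Since $(e_i-e_j)/N\in\Lambda^\star$, we have
\begin{equation}\label{eq:rootwidth}
(e_i-e_j)\cdot(a_{ij}-a_{ji})\geq2M+2\theta,
\end{equation}
that is, $(e_i-e_j)\cdot(z_{ij}-z_{ji})\geq2\theta$. All coordinates of $\zeta_{ij}=z_{ij}+V(e_i)\in H$ other than the $i$th are non-negative. Hence $(e_j-e_i)\cdot\zeta_{ij}\geq|\zeta_{ij}|$, and it follows that
\begin{equation}\label{eq:gain}
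\gamma_{ij}\geq2\theta+|z_{ij}+V(e_i)|+|z_{ji}+V(e_j)| .
\end{equation}

Near $F_l$ we count lattice points on lines parallel to $h_l=-g_{l+1}$, with indices taken modulo $N$. This lattice vector has $(h_l)_l=1$ and $|h_l|=d$. The projection $\pi_l(u)=u-x_l(u)h_l$ maps $\Lambda$ onto $\Lambda\cap\aff F_l$. We write
\[
F_l(r)=\{y\in F_l\colon x_j(y)\geq r\text{ for all }j\neq l\},\qquad Y_l(r)=F_l(r)\cap\Lambda,
\]
and we describe the boundary of $C$ by the concave function
\[
\psi_l(y)=\max\{t\colon y-th_l\in C\},\qquad y\in\pi_l(C).
\]

Assume that $\rho/M$ is smaller than a suitable constant depending on $d$. If $B\subset H$ is the ball of radius $\rho$, then $T(c-\rho\eins)+B\subseteq T\subseteq C+B$. By cancellation,
\begin{equation}\label{eq:inner}
\{u\in H\colon x_l(u)>\rho\text{ for all }l\}\subseteq\inter C .
\end{equation}
Fix $l$. For each $i\neq l$, one of the points $a_{ij}$ satisfies $x_l(a_{ij})=-V_l(e_i)$. Call it $b_i$. Then $|\pi_l(b_i)-v_i|\leq N\rho$. By the same cancellation argument, $F_l'=\conv\{\pi_l(b_i)\colon i\neq l\}$ is a simplex that contains $F_l(N\rho)$. Let $\varphi_l$ be the affine function on $\aff F_l$ with $\varphi_l(\pi_l(b_i))=V_l(e_i)$. On $F_l'$ we have $|\varphi_l|\leq\rho$ and $\varphi_l\leq\psi_l$. In particular,
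\[
D=\sum_l\ \sum_{y\in Y_l(4N\rho)}\Big(\big\lceil\min\{\psi_l(y),2\rho\}\big\rceil-\lceil\varphi_l(y)\rceil\Big)
\]
is a sum of non-negative terms.

\begin{lemma}\label{lem:layers}
In this situation,
\[
G(C)\geq E_m+L\sum_l\EE_l\lceil V_l\rceil+D-O(\rho^2M^{d-2}).
\]
\end{lemma}

\begin{proof}
Let $y\in Y_l(4N\rho)$ and $|t|\leq2\rho$. Then $x_j(y+th_l)>\rho$ for all $j\neq l$. So the sets $\{y+th_l\colon t\in\ZZ,\ -2\rho\leq t\leq\rho\}$ are disjoint from each other and from the set in \eqref{eq:inner}. Each of them contains $\lfloor\rho\rfloor$ interior points of $T$. Since $y+2\rho h_l\in\inter C$, each of them contains at least $\lfloor\rho\rfloor+\lceil\min\{\psi_l(y),2\rho\}\rceil$ interior points of $C$.

An interior lattice point of $T$ that lies neither in one of these sets nor in the set in \eqref{eq:inner} is within distance $O(\rho)$ of a ridge of $T$. There are $O(\rho^2M^{d-2})$ such points. Hence
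\[
G(C)\geq G(T)+D+\sum_l\sum_{y\in Y_l(4N\rho)}\lceil\varphi_l(y)\rceil-O(\rho^2M^{d-2}).
\]
On $F_l(4N\rho)$, the function $\lceil\varphi_l\rceil$ is a signed sum of $O(\rho)$ indicator functions of convex sets. We may thus replace the inner sum by an integral, with error $O(\rho M^{d-2})$. The simplices $F_l(4N\rho)\subseteq F_l'$ both have volume $L+O(\rho M^{d-2})$, and the mean of $\lceil\varphi_l\rceil$ over $F_l'$ is exactly $\EE_l\lceil V_l\rceil$. So the inner sum is $L\,\EE_l\lceil V_l\rceil+O(\rho^2M^{d-2})$, and \eqref{eq:asymp} completes the proof.
\end{proof}

The error in Lemma \ref{lem:layers} reaches the size of a layer once $\rho$ is of order $\sqrt M$. For large deformations we therefore compare $G(C)$ with the volume of $C$ itself.

\begin{lemma}\label{lem:volume}
Consider a sequence of convex bodies $C$ and aligned simplices $T$ with $M\to\infty$ whose Hausdorff distance is $\tau=o(M)$. For every fixed, sufficiently small $\eta>0$,
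\[
G(C)=\Vol(C)+\sum_l\sum_{y\in Y_l(\eta M)}\Big(\lceil\psi_l(y)\rceil-\psi_l(y)-\frac12\Big)+O(\eta L)+o(L).
\]
\end{lemma}

\begin{proof}
Let $\xi$ be uniformly distributed in a fixed fundamental parallelepiped of $\Lambda$ centered at the origin. Then
\begin{equation}\label{eq:average}
\Vol(C)-G(C)=\sum_{z\in\Lambda}\EE\big[\,1_{\inter C}(z+\xi)-1_{\inter C}(z)\,\big].
\end{equation}
Only points $z$ within bounded distance of $\bd C$ contribute. For such a point there is an $l$ with $|x_l(z)|\leq\tau+O(1)$. Either $\pi_l(z)\in Y_l(\eta M)$, or $z$ is within distance $O(\eta M)$ of a ridge of $T$. The latter region is covered by $O(\eta^{2-d})$ balls of radius $O(\eta M)$, so it contributes $O(\eta L)$.

Let $y\in Y_l(\eta M)$. The points $y+th_l$ with $|t|\leq\tau+O(1)$ contribute
\[
\EE\big\lceil\psi_l(\pi_l(y+\xi))+\xi_l\big\rceil-\lceil\psi_l(y)\rceil
\]
to \eqref{eq:average}. On $F_l(\eta M/4)$ the function $\psi_l$ is concave and $|\psi_l|\leq\tau$. So it is Lipschitz with constant $o(1)$ on $F_l(\eta M/2)$, and $\psi_l(\pi_l(y+\xi))=\psi_l(y)+o(1)$ uniformly. The variable $\xi_l$ has mean zero and is uniformly distributed modulo $1$. Hence $\EE\lceil t+\xi_l\rceil=t+\frac12$ for every real $t$. By monotonicity, the contribution above is $\psi_l(y)+\frac12-\lceil\psi_l(y)\rceil+o(1)$. Summing over $y$ and $l$ gives the claim.
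\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Competitors Are Bounded Deformations}
We call $C$ a \emph{competitor of order $m$} if $\wdt(C)\geq w_m$ and $G(C)\leq E_{m+1}$. The following proof shows that an unbounded deformation would be an infinitesimal rotation to first order. A rotation tilts at least three facets, and each of them costs half a layer.

\begin{proposition}\label{prop:bounded}
There is a constant $\rho_0$, depending only on $d$, with the following property. If $m$ is large enough, every competitor of order $m$ has an equivalent copy for which $c$ and the points $a_{ij}$ can be chosen with $\rho\leq\rho_0$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of competitors with $m\to\infty$ for which $\rho\to\infty$, whichever choices we make. We suppress the index of the sequence and pass to subsequences freely.

By \eqref{eq:makai}, \eqref{eq:FL} and \eqref{eq:asymp}, Lemma \ref{lem:stability} applies to the bodies $\frac NMC$. So we may assume that $C$ is at distance $o(M)$ from a simplex $T=T(c)$, where $c$ is integral after rounding. Since $v_i$ is the only maximizer of $u_i-u_j$ on $T$, we get $\rho=o(M)$. Keeping the points $a_{ij}$, we now choose $c\in\ZZ^N$ with $c\cdot\eins=M$ so that $\rho$ is minimal. This moves $T$ by $o(M)$.

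\smallskip
\noindent\textbf{Step 1: The limit is a rotation.}
Since $G(C)\leq E_{m+1}$, Lemma \ref{lem:layers} gives
\[
L\sum_l\EE_lV_l+D\leq L+O(\rho^2M^{d-2})=o(\rho L).
\]
All $\gamma_{ij}$ are non-negative by \eqref{eq:gain}. With \eqref{eq:mean} we obtain $\gamma_{ij}=o(\rho)$ and $D=o(\rho L)$. We may assume that $V/\rho$ converges to an affine map $U\colon\Delta\to H$. Then \eqref{eq:gain} shows that $z_{ij}/\rho\to-U(e_i)$.

The map $U$ is not constant. If it were, we could choose $n\in A_d$ within bounded distance of $\rho U$. The vertices $v_i-n$ of $T(c+n)$ would then be at distance $o(\rho)$ from the $a_{ij}$, contrary to the choice of $c$.

Write the linear part of $U$ as an $N\times N$ matrix $A$ with $A\eins=0$ and $A^T\eins=0$. As $\gamma_{ij}=o(\rho)$, the quadratic form $u\cdot Au$ vanishes on all roots. So it vanishes identically, and $A$ is skew-symmetric. If $U_l$ is constant on $\Delta_l$, then the entries $A_{li}$, $i\neq l$, are equal, and hence row $l$ is zero. A non-zero row of $A$ has at least two non-zero entries off the diagonal, so by skew-symmetry $A$ has at least three non-zero rows. Thus $U_l$ is non-constant on $\Delta_l$ for at least three indices $l$. We call these indices \emph{tilted}.

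\smallskip
\noindent\textbf{Step 2: The slopes of the boundary.}
Identify $F_l$ with $\Delta_l$ by $y\mapsto x(y)/M$. Then $\varphi_l/\rho\to U_l$ uniformly. The functions $\min\{\psi_l/\rho,2\}$ are concave and uniformly bounded on the sets $F_l(4N\rho)$, which exhaust $\relint\Delta_l$. So we may assume that they converge locally uniformly. The limit is at least $U_l$, and it equals $U_l$ because $D=o(\rho L)$ and $\rho\to\infty$. As $U_l\leq1$ on $\Delta_l$, we conclude that $\psi_l/\rho\to U_l$ locally uniformly on $\relint\Delta_l$.

Fix a small $\eta>0$ and a tilted index $l$. Choose $q\in\Lambda$ with $q_l=0$ such that the derivative $\beta$ of $U_l$ in the direction $q$ is not zero. If concave functions converge locally uniformly to an affine function, then so do their slopes. Hence
\[
\psi_l(y+q)-\psi_l(y)=(\beta+o(1))\,\rho/M\qquad\text{uniformly for }y\in F_l(\eta M).
\]

\smallskip
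\noindent\textbf{Step 3: A tilted facet costs half a layer.}
Let $J=\lceil M/(|\beta|\rho)\rceil$, so that $J\to\infty$ and $J=o(M)$. Along a progression $y,y+q,\dots,y+(J-1)q$ in $Y_l(\eta M)$ we have $\psi_l(y+jq)=\psi_l(y)\pm j/J+o(1)$, with the sign of $\beta$. So the mean of $\lceil\psi_l\rceil-\psi_l$ over the progression is $\frac12+o(1)$. Disjoint progressions of this kind cover all but $O(JM^{d-2})=o(L)$ points of $Y_l(\eta M)$.

Consequently, a tilted index contributes $o(L)$ to the sum in Lemma \ref{lem:volume}. Every other index contributes at least $-L/2-o(L)$. Moreover, $\Vol(C)\geq\Vol(T)$ by \eqref{eq:makai}. Using \eqref{eq:asymp} we get
\[
G(C)\geq\Vol(T)-\frac{N-3}2L-O(\eta L)-o(L)=E_{m+1}+\frac L2-O(\eta L)-o(L).
\]
For small $\eta$ this contradicts $G(C)\leq E_{m+1}$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:discrete}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
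By Lemma \ref{lem:count}, $\flt(d,k)\geq w_m$ for all $k\geq E_m$. Let $C$ be a convex body with $\wdt(C)\geq w_m$ and $G(C)<E_{m+1}$. By Proposition \ref{prop:bounded} we may assume that $\rho\leq\rho_0$. Lemma \ref{lem:layers} and \eqref{eq:asymp} then give
\begin{equation}\label{eq:final}
G(C)\geq E_{m+1}+L\Big(\sum_l\EE_l\lceil V_l\rceil-1\Big)-O(M^{d-2}).
\end{equation}

For (1), suppose that $G(C)<E_{m+1}-\kappa m^{d-2}$ with $\kappa$ sufficiently large. Then $\sum_l\EE_l\lceil V_l\rceil<1$. By \eqref{eq:gain} and Proposition \ref{prop:rounding}, $V$ is a constant vector $n\in A_d$. So all $\gamma_{ij}$ vanish, and \eqref{eq:gain} yields $\theta=0$ and $a_{ij}=v_i-n$. Thus $\wdt(C)=w_m$ and $T(c+n)\subseteq C$.

If the inclusion were strict, $C$ would contain a point beyond some facet of $T(c+n)$. The relative interior of that facet would lie in $\inter C$, and it contains $L+O(M^{d-2})$ lattice points. This would give $G(C)\geq E_{m+1}-O(M^{d-2})$, which the choice of $\kappa$ excludes. Hence $C=T(c+n)$.

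For (2), put $\eta=\kappa_1m^{-1/(d-1)}$ with a sufficiently large constant $\kappa_1$. We assume that $\theta>2N\eta$ and derive a contradiction. Consider the affine map $\lambda\mapsto V(\lambda)-2\eta(\eins-N\lambda)$. Its gains are $\gamma_{ij}-4N\eta>0$, so it is not constant, and Proposition \ref{prop:rounding} gives
\begin{equation}\label{eq:shifted}
\sum_l\EE_l\lceil V_l-2\eta\rceil\geq1 .
\end{equation}

\smallskip
\noindent\textbf{Case 1:} For some $l$, the function $V_l$ takes a value in $\ZZ+\eta$ on $\Delta_l$.\\
Shrink $\Delta_l$ towards such a point by the factor $\eta/(3\rho_0)$. As $|V_l|\leq\rho_0$ on $\Delta_l$, we have $V_l\in\ZZ+(0,2\eta)$ on the resulting simplex. There, $\lceil V_l\rceil\geq\lceil V_l-2\eta\rceil+1$. So \eqref{eq:final} and \eqref{eq:shifted} give
\[
G(C)\geq E_{m+1}+L\Big(\frac{\eta}{3\rho_0}\Big)^{d-1}-O(M^{d-2}).
\]
If $\kappa_1$ is large, the right-hand side is at least $E_{m+1}$, a contradiction.

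\smallskip
\noindent\textbf{Case 2:} There is $n\in\ZZ^N$ with $n_l-1+\eta<V_l<n_l+\eta$ on $\Delta_l$ for all $l$.\\
Then $\lceil V_l-2\eta\rceil\leq n_l\leq\lceil V_l\rceil$ on $\Delta_l$. We get $n\cdot\eins\geq1$ from \eqref{eq:shifted} and $n\cdot\eins\leq1$ from \eqref{eq:final}. So $T(c+n)$ is aligned of order $m+1$. We claim that each of its interior lattice points lies in $\inter C$. By Lemma \ref{lem:count}, this contradicts $G(C)<E_{m+1}$.

Let $x_l'=x_l+n_l+\eta$. These functions sum to $M+1+N\eta$, and by \eqref{eq:V} we have $x_l'(a_{ij})>0$ for $l\neq i$. Put
\[
\sigma_{ij}=2x_j'(a_{ij})+\sum_{l\neq i,j}x_l'(a_{ij})=M+1+N\eta-(x_i'-x_j')(a_{ij}).
\]
These numbers are positive, and \eqref{eq:rootwidth} gives $\sigma_{ij}+\sigma_{ji}\leq2+2N\eta-2\theta<2$.

Let $z$ be an interior lattice point of $T(c+n)$, so that $x_l'(z)\geq1$ for all $l$. If $z\notin\inter C$, there is a non-constant affine function $\ell$ with $\ell(z)\leq\min_C\ell$. After adding a constant, we can write $\ell=\sum_l\beta_lx_l'$ with all $\beta_l\geq0$ and $\beta_i=0$ for some $i$. Let $\beta_j>0$ be the largest coefficient, and let $\beta'$ be the largest $\beta_l$ with $l\neq i,j$. Then
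\[
\ell(a_{ij})\leq\frac{\beta_j+\beta'}{2}\,\sigma_{ij}<\beta_j+\beta'\leq\ell(z),
\]
which is impossible. This proves the claim.

\smallskip
We conclude that $\theta\leq2N\eta$, that is, $\wdt(C)\leq w_m+4\kappa_1m^{-1/(d-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
The right-hand side of \eqref{eq:discrete} is $f((w-d)/2)$, where $f(t)=N\binom{t+d-1}{d}$ is increasing and strictly convex for $t\geq0$. By \eqref{eq:interpol} we have $E_m\geq f(m/N)$, with equality exactly if $N$ divides $m$. Choose $m$ with $w_m-\frac1N<w\leq w_m+\frac1N$. It is large if $w$ is.

If $w>w_m$, then Theorem \ref{thm:main}~(1) and the convexity of $f$ give
\[
G(C)\geq E_{m+1}-\kappa m^{d-2}>\frac{E_m+E_{m+1}}2\geq f\Big(\frac{m+1/2}{N}\Big)\geq f\Big(\frac{w-d}2\Big).
\]
If $w\leq w_m$, we note that $w>w_{m-1}+\frac1N>\flt(d,E_m-1)$ by Theorem \ref{thm:main}~(2). Hence
\[
G(C)\geq E_m\geq f(m/N)\geq f((w-d)/2).
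\]
Equality means that $w=w_m$, that $N$ divides $m$ and that $G(C)=E_m$. By Theorem \ref{thm:main}~(1) and Remark \ref{rem:necklace}, this holds exactly for the simplices in the statement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:polytopes}]
The simplex $tS_d=T(t\eins)$ is aligned with $M=Nt$, so $G(tS_d)=E_m+O(m^{d-2})$ by \eqref{eq:asymp}. By Theorem \ref{thm:main}~(1), a convex body of width at least $2t$ with at most this many interior lattice points is equivalent to a translate of $tS_d$. If the body is a lattice polytope, the translation vector lies in the lattice.
\end{proof}

\section{Exceptional Values and the Hollow Case}\label{sec:last}

\subsection{The Ends of the Steps}
The lattice points of two facets can keep different distances from the ridges. We use this to construct the bodies for Proposition \ref{prop:window}.

\begin{proof}[Proof of Proposition \ref{prop:window}]
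Since $N$ divides $m$, there is $c\in\ZZ^N$ with $c\cdot\eins=M$ and
\[
c\equiv(-1,1,0,2,3,\dots,d-1)\pmod N.
\]
These residues are distinct, so the ridges of $T=T(c)$ contain no lattice points. In $c+e_0$, one residue occurs twice and one is missing. Lemma \ref{lem:count} therefore gives
\begin{equation}\label{eq:onelayer}
G(T)+|F_0\cap\Lambda|=G(T(c+e_0))=E_{m+1}.
\end{equation}
Define the affine map $V\colon\Delta\to H$ by
\begin{align*}
V(e_0)&=3(e_1-e_0),& V(e_2)&=(2M+3)(e_0-e_2)+M(e_2-e_1),\\
V(e_1)&=\tfrac52(e_1-e_0),& V(e_j)&=3(e_0-e_j)\quad\text{for }j\geq3.
\end{align*}
Let $C$ be the simplex with vertices $v_i-\delta V(e_i)$, where $\delta>0$ is small in terms of $M$.

We first show that $\wdt(C)>w_m$. By \cite[Lemma 2.2]{CF}, only the width directions of $T$ matter. So let $p\in A_d\setminus\{0\}$ have entries in $\{0,\pm1\}$. We need indices $i,j$ with $p_i=1$, $p_j=-1$ and $p\cdot V(e_j)>p\cdot V(e_i)$. After replacing $p$ by $-p$ if necessary, either $p_0=1$, or $p_0=0$ and $p_1\geq0$. In both cases $p\cdot V(e_j)\geq3$ whenever $j\geq2$ and $p_j=-1$.

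If $p_0=1$, take $i=0$. Then $p\cdot V(e_0)\leq0$, which settles $j\geq2$. For $j=1$ we have $p\cdot V(e_1)=-5>-6=p\cdot V(e_0)$. If $p_0=0$ and $p_1\geq0$, then necessarily $j\geq2$, and $p\cdot V(e_i)\leq\frac52$ for every $i$ with $p_i=1$.

Now we count. For small $\delta$, every lattice point of $C$ lies in $T$, and a lattice point $z\in F_l$ with $V_l(x(z)/M)<0$ lies outside $C$. For $l\geq2$, the hyperplane of $F_l$ also supports $C$. The lattice points of $F_1$ satisfy $x_2\equiv-1\pmod N$ and hence $x_2\geq d\geq3$. For them, $MV_1(x/M)=3x_0-Mx_2<0$. So only $F_0$ contributes new interior points.

The lattice points of $F_0$ satisfy $x_2\equiv1\pmod N$. For those with $x_2=1$ we compute
\[
MV_0(x/M)=-\frac M2+\frac{11}2\,(1+x_3+\dots+x_d).
\]
This is negative if $x_3+\dots+x_d<M/11-1$, which holds for at least $\kappa'm^{d-2}$ lattice points of $F_0$. By \eqref{eq:onelayer}, $G(C)\leq E_{m+1}-\kappa'm^{d-2}$.
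\end{proof}

\subsection{Comparison to the Hollow Case}
For $m=0$, the formula of Theorem \ref{thm:main} would give the width $d$. This is the largest width of a hollow homothet of $S_d$, whose covering radius is $d/2$ \cite{GMS}. The true value $\flt(d,0)$ is asymptotically twice as large.

The difference is already visible in the plane. Hurkens' triangle arises from $S_2$ by a rotation and a homothety, and it avoids all lattice points. By the proof of Proposition \ref{prop:bounded}, tilting a long edge costs half a layer, so such rotations stop paying off for large $k$. The simplices of \cite{MSW} show that the threshold in Theorem \ref{thm:discrete} satisfies $w^\ast(d)\geq2d-O(\sqrt d)$. We do not know where the transition takes place.

\begin{question}
Can $w^\ast(d)$ be chosen polynomial in $d$, or even linear?
\end{question}

\begin{question}
Is $\flt(d,k)$ attained by a simplex also for the large values of $k$ that are not covered by Theorem \ref{thm:main}~(1)?
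\end{question}

\end{document}
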